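\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
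\DeclareMathOperator{\trace}{trace}

\title{Riesz transforms and gradient estimates\\ for heat flow for negative $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Bakry's theorem on Riesz transforms to complete weighted manifolds
whose weighted Ricci curvature $\Ric_N$ is bounded below for some $N<1$,
with no assumption on the weight function.
The bound holds on $L^p$ for all $1<p<\infty$, is independent of the dimension,
and has the optimal order in $p$.
We also find the exact range of $p$ in which heat flow contracts the $L^p$-norm of the gradient,
prove a Lipschitz estimate implying a Liouville theorem and Buser's inequality for $N \le 1$,
and characterize lower bounds of $\Ric_N$ on closed manifolds by a time change of heat flow.
This answers Ohta's problem on gradient estimates for negative $N$.
His problem on the entropic curvature-dimension condition is answered as well.
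\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be an $n$-dimensional Riemannian manifold with a measure $\fm=\e^{-\psi}\vol_g$.
Its \emph{weighted Ricci curvature} $\Ric_N$ was traditionally considered for $N \in [n,\infty]$.
Ohta~\cite{Oh} and Kolesnikov--Milman~\cite{KM} showed that negative values of $N$ are also meaningful.
The bound $\Ric_N \ge K$ is then weaker than the Bakry--\'Emery bound $\Ric_\infty \ge K$,
and it admits heavy-tailed measures such as the Cauchy distributions.
The geometric side of the theory is now well developed, often up to the threshold $N=1$.
It includes isoperimetric inequalities \cite{Mi}, needle decompositions \cite{Kl},
splitting and comparison theorems \cite{Wy}, \cite{WY}, \cite{LMO},
and a synthetic theory \cite{MRS}, \cite{MR}.

Much less is known about the heat flow $P_t=\e^{tL}$ of the weighted Laplacian $L$.
Three problems were posed in \cite{Oh}.
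The first, on gradient flows of $(K,N)$-convex functions, was treated in \cite{DMR}.
The second asks for gradient estimates under $\Ric_N \ge K$,
and the third for the meaning of the entropic condition $\CD^e(K,N)$ on weighted manifolds.
Since then, heat flow has been used to prove functional inequalities for $N<0$ \cite{GZ},
and diffusions and harmonic functions have been studied under bounds or growth conditions on $\psi$
\cite{KL}, \cite{KLLS}, \cite{Fu}.
The obstacle to estimates free of $\psi$ is that the commutator of $\nabla$ and $L$
involves $\Ric_\infty$, which may be unbounded below.

In this article we solve the second and third problems.
Our main result (Theorem~\ref{th:Riesz}) says that, if $\Ric_N \ge 0$ for some $N<1$, then
\begin{equation}\label{eq:main}
c^{-1}\|(-L)^{1/2}f\|_p \le \|\nabla f\|_p \le c\,\|(-L)^{1/2}f\|_p,
\qquad c=C\max\Big\{p,\frac{p}{p-1},\frac{1}{1-N}\Big\},
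\end{equation}
for all $1<p<\infty$, where $C$ is an absolute constant.
Negative lower bounds are allowed as well.
For $N=\infty$ this is Bakry's theorem \cite{Ba}, which extends Meyer's inequalities
for the Gaussian measure \cite{Me};
the linear growth in $p$ is due to Carbonaro and Dragi\v{c}evi\'c \cite{CaD}.
To our knowledge \eqref{eq:main} is new even on $\R^n$,
where it gives one constant for all smooth positive convex measures in the sense of Borell~\cite{Bo}.
It fails for $1<N<n$ (Example~\ref{ex:N}).

The proofs in \cite{Ba} and \cite{CaD} go through heat flow on $1$-forms,
and the criterion of \cite{ACDH} needs volume doubling and heat kernel bounds.
Neither is available here.
We work with functions only, and show that a combination of three integrals
is concave along the Poisson flow.
This combination is modeled on Burkholder's function \cite{Bu}.
The new part of \eqref{eq:main} is the upper bound of $\|\nabla f\|_p$ for $p>2$,
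together with its dual.
For $p<2$ the upper bound needs no curvature, and we borrow an argument from \cite{OSS}.

The article is organized as follows.
Section~\ref{sc:B} collects the forms of Bochner's inequality that we need,
and Section~\ref{sc:R} proves \eqref{eq:main}.
Section~\ref{sc:heat} treats heat flow.
By \eqref{eq:main}, $\|\nabla P_tf\|_p \le c^2\|\nabla f\|_p$ for all $1<p<\infty$.
For $N<0$ and $\Ric_N \ge K$ we show more precisely that
\[ \|\nabla P_t f\|_p \le \e^{-KNt/(N-2)}\|\nabla f\|_p
 \qquad \text{if}\quad \frac{2-N}{1-N} \le p \le 2-N, \]
and that this range is optimal for $K=0$ (Theorem~\ref{th:contr}, Example~\ref{ex:p}).
No such bound holds for $p=\infty$, with any constant.
In particular the Wasserstein estimate of Erbar, Kuwada and Sturm \cite{EKS}
has no counterpart for negative $N$ (Example~\ref{ex:Lip}).
A Lipschitz estimate does hold for the resolvent, even for $N=1$,
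and it yields a Liouville theorem and Buser's inequality (Theorem~\ref{th:Lip}, Corollary~\ref{cr:Lip}).
In Section~\ref{sc:char} we recover an equivalence in the style of von Renesse and Sturm \cite{vRS}:
on a closed manifold and for $N \le 1$, the bound $\Ric_N \ge 0$ holds if and only if
the diffusion generated by $\e^{2\psi/(n-N)}L$ contracts the $L^{2-N}$-Wasserstein distance
(Theorem~\ref{th:time}).
Finally, $\CD^e(K,N)$ with $N<0$ is shown to be equivalent to $\Ric_\infty \ge K$ (Theorem~\ref{th:CDe}).

We do not settle the following:
\begin{enumerate}[(a)]
\item the validity of \eqref{eq:main}, with some constant, at the endpoint $N=1$;
\item the extension of Theorem~\ref{th:time} to noncompact manifolds, where the diffusion may explode;
\item the extension of these results to metric measure spaces.
\end{enumerate}

\section{Bochner's inequality for $N<1$}\label{sc:B}

\subsection{Weighted Ricci curvature and heat flow}

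Throughout, $(M,g)$ is a connected, complete, smooth Riemannian manifold without boundary,
$n=\dim M \ge 2$, and $\fm=\e^{-\psi}\vol_g$ with $\psi \in C^\infty(M)$.
Integrals, norms and the divergence are taken with respect to $\fm$.
Thus $L=\dv\nabla=\Delta-\la\nabla\psi,\nabla\,\cdot\,\ra$. For $N<n$ we set
\[ \Ric_N(v):=\Ric_\infty(v)+\frac{\la\nabla\psi,v\ra^2}{n-N},
 \qquad \Ric_\infty(v):=\Ric(v)+\Hess\psi(v,v). \]
The condition $\Ric_N \ge K$ becomes weaker as $N$ increases to $n$.
Unless stated otherwise we assume $N<1$, and we write
\[ \nu:=1-N, \qquad V:=\e^{\psi/(n-N)}. \]
On $\R^n$ one has $\Ric_N=(n-N)V^{-1}\Hess V$,
so $\Ric_N \ge 0$ means that $V$ is convex.
The letter $C$ denotes absolute constants, and subscripts indicate any dependence.

The operator $L$ is essentially self-adjoint on $C_c^\infty(M)$.
The semigroup $P_t$ is symmetric and sub-Markovian.
Hence it is contractive on every $L^p$, and
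$\|LP_tf\|_p \le C_pt^{-1}\|f\|_p$ for $1<p<\infty$ (see \cite{St}).
We do not assume $P_t1=1$.
By completeness there are compactly supported Lipschitz functions $\eta_R$ with
$0 \le \eta_R \le 1$, $|\nabla\eta_R| \le 1/R$ and $\eta_R \uparrow 1$ as $R \to \infty$.
Consequently,
\begin{equation}\label{eq:div}
\int_M \dv X \,d\fm=0 \quad \text{if $X$ is locally Lipschitz and } |X|,\ \dv X \in L^1.
\end{equation}

Given $u \in C^\infty(M)$, put $r:=|\nabla u|$. Where $r>0$, put
\[ e:=\frac{\nabla u}{r}, \qquad a:=\Hess u(e,e)=\la\nabla r,e\ra, \qquad
 b:=\nabla r-ae, \qquad T:=\Hess u|_{e^\perp}. \]
Then $|\nabla r|^2=a^2+|b|^2$ and $\|\!\Hess u\|^2=a^2+2|b|^2+\|T\|^2$.
Almost everywhere on $\{r=0\}$, the quantities $\nabla r$, $\Hess u$ and $Lu$ vanish,
so this set will not contribute to our integrals.
Recall the Bochner--Weitzenb\"ock formula
\[ \Gamma_2(u):=\frac12 L(r^2)-\la\nabla u,\nabla Lu\ra=\|\!\Hess u\|^2+\Ric_\infty(\nabla u). \]
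The next lemma separates the direction of $\nabla u$ from the others,
as in \cite{BQ} and \cite[\S 2]{Mi}.

\begin{lemma}\label{lm:B}
For every $p \in \R$, on $\{r>0\}$ we have
\[ \Gamma_2(u)+(p-2)|\nabla r|^2
 \ge \Ric_N(\nabla u)+(p-1)a^2+p|b|^2-\frac{(Lu-a)^2}{\nu}. \]
\end{lemma}

\begin{proof}
Put $\tau=\trace T$ and $s=\la\nabla\psi,\nabla u\ra$, so that $\tau-s=Lu-a$.
Since $n-N=(n-1)+\nu$, the Cauchy--Schwarz inequality gives
\[ \frac{s^2}{n-N} \le \frac{\tau^2}{n-1}+\frac{(s-\tau)^2}{\nu}
 \le \|T\|^2+\frac{(Lu-a)^2}{\nu}. \]
Insert this into $\Gamma_2(u)=a^2+2|b|^2+\|T\|^2+\Ric_N(\nabla u)-s^2/(n-N)$.
\end{proof}

\subsection{Integrated estimates}

Let $\phi=\phi(r)$ be a $C^1$-function of $r^2$ which is positive for $r>0$,
and let $p_\phi:=2+r\phi'/\phi$. For $\phi=r^{p-2}$ we have $p_\phi=p$.
Given a compactly supported Lipschitz function $\chi$, we compute
\[ D_\chi:=-\int_M \chi^2\phi\,\la\nabla u,\nabla Lu\ra \,d\fm \]
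in two ways. Integrating by parts directly gives
\begin{equation}\label{eq:D1}
D_\chi=\int_M \chi^2\phi\, Lu\,\{Lu+(p_\phi-2)a\} \,d\fm
 +2\int_M \chi\phi\, Lu\,\la\nabla\chi,\nabla u\ra \,d\fm.
\end{equation}
Using first the definition of $\Gamma_2$ gives
\begin{equation}\label{eq:D2}
D_\chi=\int_M \chi^2\phi\,\{\Gamma_2(u)+(p_\phi-2)|\nabla r|^2\} \,d\fm
 +2\int_M \chi\phi\, r\,\la\nabla\chi,\nabla r\ra \,d\fm.
\end{equation}
Comparing the two controls $\nabla r$. Set
\[ p_N:=\max\{6,\,2+2/\nu\}. \]

\begin{lemma}[Coercivity]\label{lm:coer}
Assume $\Ric_N \ge -\kappa$ with $\kappa \ge 0$, and let $u \in C^\infty(M)$.
\begin{enumerate}[{\rm (i)}]
\item If $N<0$ and $r,Lu \in L^2$, then $|\nabla r| \in L^2$.
\item If $p \ge p_N$ and $u,Lu \in L^p$, then
$\|\nabla u\|_p \le C_{p,\kappa}(\|u\|_p+\|Lu\|_p)$ and
\begin{equation}\label{eq:coer}
\int_M r^{p-2}|\nabla r|^2 \,d\fm \le C\int_M r^{p-2}\{(Lu)^2+\kappa r^2\} \,d\fm.
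\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\phi=r^{p-2}$, with $p=2$ in case (i).
In both cases $\delta:=p-1-1/\nu$ is positive. Put $\alpha:=|p-2-2/\nu|$.
Equating \eqref{eq:D1} with \eqref{eq:D2} and applying Lemma~\ref{lm:B}, we find
\begin{align*}
\delta\int_M \chi^2\phi|\nabla r|^2 \,d\fm
&\le \int_M \chi^2\phi\Big\{\alpha|Lu||\nabla r|+\Big(1+\frac1\nu\Big)(Lu)^2+\kappa r^2\Big\} \,d\fm \\
&\quad +2\int_M |\chi|\phi\, r|\nabla\chi|\,(|Lu|+|\nabla r|) \,d\fm.
\end{align*}
By Young's inequality,
\begin{equation}\label{eq:loc}
\int_M \chi^2 r^{p-2}|\nabla r|^2 \,d\fm
 \le C'\int_M \big[ \chi^2r^{p-2}\{(Lu)^2+\kappa r^2\}+r^p|\nabla\chi|^2 \big] \,d\fm.
\end{equation}
In case (i), $C'$ depends on $N$, and the claim follows by taking $\chi=\eta_R$ and $R \to \infty$.
In case (ii) we have $\delta \ge p/2$, $\alpha \le p$ and $1+1/\nu \le p/2$, so $C'$ is absolute.

To finish (ii), put $\eta=\eta_R$ with $R \ge 1$, $x=\|\eta r\|_p$ and $z=\|u\|_p+\|Lu\|_p$.
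With $\chi=\eta^{(p+2)/2}$, \eqref{eq:loc} and H\"older's inequality give
\[ H:=\int_M \eta^{p+2}r^{p-2}|\nabla r|^2 \,d\fm \le C_{p,\kappa}(x^p+x^{p-2}z^2). \]
On the other hand,
\begin{align*}
x^p&=-\int_M u\dv(\eta^pr^{p-2}\nabla u) \,d\fm \\
&\le \int_M |u|\,\big\{ \eta^pr^{p-2}(|Lu|+p|\nabla r|)+p(\eta r)^{p-1} \big\} \,d\fm \\
&\le x^{p-2}z^2+pH^{1/2}x^{(p-2)/2}z+px^{p-1}z.
\end{align*}
Hence $x^p \le C_{p,\kappa}(x^{p-1}z+x^{p-2}z^2)$, and so $x \le C_{p,\kappa}z$.
Letting $R \to \infty$ proves the first estimate.
Now $r \in L^p$, so \eqref{eq:coer} follows from \eqref{eq:loc} with $\chi=\eta_R$.
\end{proof}

\section{Riesz transforms}\label{sc:R}

\begin{theorem}[Riesz transform]\label{th:Riesz}
Assume $\Ric_N \ge -\kappa$ for some $N<1$ and $\kappa \ge 0$.
Then, for all $1<p<\infty$ and $f \in C_c^\infty(M)$,
\[ \|\nabla f\|_p \le c\,\|(\kappa-L)^{1/2}f\|_p, \qquad
 \|(\kappa-L)^{1/2}f\|_p \le c\,\|\nabla f\|_p+\sqrt\kappa\,\|f\|_p, \]
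where $c=C\max\{p,\,p/(p-1),\,1/(1-N)\}$.
\end{theorem}

For $N \le 0$ the constant depends only on $p$.
Its order in $p$ is that of the norm of the Hilbert transform,
so it cannot be improved even on unweighted $\R^n$.

We first treat $\kappa>0$, and write
\[ \Lambda:=(\kappa-L)^{1/2}, \qquad \cR:=\nabla\Lambda^{-1}. \]
By subordination, $\e^{-y\Lambda}$ is a symmetric sub-Markovian semigroup
with norm at most $\e^{-\sqrt\kappa y}$ on every $L^p$.
Thus $\sqrt\kappa\,\Lambda^{-1}$ is a contraction on every $L^p$.
Since $\|\Lambda f\|_2^2=\|\nabla f\|_2^2+\kappa\|f\|_2^2$, the domain of $\Lambda$ in $L^2$ is $W^{1,2}$,
and $\cR$ is a contraction on $L^2$.

\subsection{Large exponents}

\begin{proposition}\label{pr:large}
If $\Ric_N \ge -\kappa$ with $\kappa>0$, and $p \ge p_N$, then
$\|\cR h\|_p \le Cp\|h\|_p$ for all $h \in L^2 \cap L^p$.
\end{proposition}

\begin{proof}
By density we may take $h \in C_c^\infty(M)$. For $y \ge 0$ put
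\[ u=u(y):=\e^{-y\Lambda}\Lambda^{-1}h, \qquad v:=(\partial_yu,\sqrt\kappa\,u) \in \R^2. \]
Then
\begin{equation}\label{eq:Poi}
\partial_y^2u=\kappa u-Lu, \qquad \partial_y^2v=\kappa v-Lv, \qquad
 \nabla u(0)=\cR h, \qquad \|v(0)\|_p \le 2\|h\|_p.
\end{equation}
Each $\Lambda^{j-1}L^kh$ with $j,k \ge 0$ belongs to $C_c^\infty(M)$ or to $\Lambda^{-1}C_c^\infty(M)$.
Hence every $\partial_y^jL^ku$ is a smooth curve in $L^2 \cap L^p$ which decays exponentially in $y$.
By elliptic regularity these functions are smooth on $M$.
By Lemma~\ref{lm:coer}(ii), their gradients are also smooth, exponentially decaying curves in $L^p$.

Introduce the energy density
\[ G:=|\nabla v|^2+|\partial_yv|^2+\kappa|v|^2. \]
From the definition of $v$ and \eqref{eq:Poi},
\begin{equation}\label{eq:G}
|\nabla\partial_yu|^2+\kappa r^2 \le G, \qquad (Lu)^2 \le 2G.
\end{equation}
Consider the following functions of $y$:
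\begin{gather*}
E_1:=\int_M r^p \,d\fm, \qquad E_2:=\int_M r^{p-2}|v|^2 \,d\fm, \qquad E_3:=\int_M |v|^p \,d\fm, \\
I:=\int_M r^{p-2}G \,d\fm, \qquad J:=\int_M |v|^{p-2}G \,d\fm.
\end{gather*}
The integrand of $E_i$ is a $C^2$-function of $(\nabla u,v)$, homogeneous of degree $p$.
So $E_i$ is $C^2$ on $[0,\infty)$ and tends to $0$ at infinity.
Curvature enters the rest of the proof only through the consequence
\begin{equation}\label{eq:H}
\int_M r^{p-2}|\nabla r|^2 \,d\fm \le CI
\end{equation}
of \eqref{eq:coer} and \eqref{eq:G}.

The integrations by parts below are justified by \eqref{eq:div}.
Indeed, $r$, $|v|$, $|\nabla v|$, $|Lv|$, $Lu$ and $|\nabla Lu|$ lie in $L^p$,
and $r^{(p-2)/2}|\nabla r|$ lies in $L^2$.
Each term that occurs is then integrable by H\"older's inequality, because $p \ge 6$.

\medskip
\emph{Step 1: $E_1'' \le C_1p^2I$.}
Using $\partial_y^2\nabla u=\kappa\nabla u-\nabla Lu$ and integrating by parts, we get
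\begin{align*}
E_1'' &\le p\int_M r^{p-2}\big\{ (p-1)|\nabla\partial_yu|^2+\kappa r^2-\la\nabla u,\nabla Lu\ra \big\} \,d\fm \\
&= p\int_M r^{p-2}\big\{ (p-1)|\nabla\partial_yu|^2+\kappa r^2+(Lu)^2+(p-2)a\,Lu \big\} \,d\fm.
\end{align*}
The claim follows from $|a| \le |\nabla r|$, \eqref{eq:G} and \eqref{eq:H}.

\medskip
\emph{Step 2: $E_3'' \ge pJ$.}
The Hessian of $|\cdot|^p$ at $v$ is at least $p|v|^{p-2}$. Therefore
\[ E_3'' \ge p\int_M |v|^{p-2}\{ |\partial_yv|^2+\kappa|v|^2-v\cdot Lv \} \,d\fm \ge pJ. \]

\medskip
\emph{Step 3: $E_2'' \ge I-(C_2p)^{p-2}J$.}
Put $W:=r^{p-2}$, and put $\sigma:=p|v|/r$ on $\{r>0\}$.
By \eqref{eq:Poi} and one integration by parts,
\[ E_2''=2I+\int_M \big\{ |v|^2\partial_y^2W+4(\partial_yW)\,v\cdot\partial_yv
 +\la\nabla W,\nabla|v|^2\ra \big\} \,d\fm. \]
The integrand vanishes on $\{r=0\}$. Elsewhere, its last two terms satisfy
\[ |4(\partial_yW)\,v\cdot\partial_yv| \le 4W\sigma G, \qquad
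 |\la\nabla W,\nabla|v|^2\ra| \le 2W\sigma|\nabla r|\sqrt G. \]
For the first term, the convexity of $|\cdot|^{p-2}$ and $\kappa>0$ give
\[ \partial_y^2W \ge -(p-2)r^{p-4}\la\nabla u,\nabla Lu\ra. \]
Hence
\begin{align*}
\int_M |v|^2\partial_y^2W \,d\fm
&\ge (p-2)\int_M r^{p-4}Lu\,\big\{ |v|^2(Lu+(p-4)a)+\la\nabla u,\nabla|v|^2\ra \big\} \,d\fm \\
&\ge -\int_M W|Lu|\,\big\{ \sigma^2|\nabla r|+2\sigma\sqrt G \big\} \,d\fm.
\end{align*}
Together with \eqref{eq:G}, this shows
\[ E_2'' \ge 2I-C\int_M W\big\{ \sigma G+(\sigma+\sigma^2)|\nabla r|\sqrt G \big\} \,d\fm. \]
By Young's inequality and \eqref{eq:H}, there is an absolute constant $C_3$ with
\[ E_2'' \ge \frac32 I-C_3\int_M (\sigma+\sigma^2+\sigma^4)WG \,d\fm. \]
Choose $C_2 \ge 1$ with $C_3(C_2^{-1}+C_2^{-2}+C_2^{-4}) \le 1/2$.
Considering the cases $C_2\sigma \le 1$ and $C_2\sigma>1$, and recalling $p-2 \ge 4$, we see that
\[ C_3(\sigma+\sigma^2+\sigma^4) \le \frac12+(C_2\sigma)^{p-2}. \]
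Since $W(C_2\sigma)^{p-2}=(C_2p|v|)^{p-2}$, the claim follows.

\medskip
\emph{Step 4.}
By Steps 1--3, the function
\[ E_1-C_1p^2E_2-C_1p(C_2p)^{p-2}E_3 \]
is concave on $[0,\infty)$. It tends to $0$ at infinity, so it is nonpositive at $y=0$.
With $x=\|\cR h\|_p$ and $z=\|v(0)\|_p$, H\"older's inequality gives
\[ x^p \le C_1p^2x^{p-2}z^2+C_1p(C_2p)^{p-2}z^p. \]
One of the two terms on the right is at least $x^p/2$.
In either case $x \le Cpz$, and $z \le 2\|h\|_p$ by \eqref{eq:Poi}.
\end{proof}

\subsection{Small exponents and the proof of Theorem~\ref{th:Riesz}}

The next proposition uses no curvature bound.
Its proof is the obstacle problem argument that Ouyang, Spector and Stockdale \cite{OSS} gave on $\R^n$.
Its validity on manifolds, which concerns a conjecture of Coulhon and Duong \cite{CoD},
may well be known, and we claim no credit for it.
We include the proof in the form we need.

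\begin{proposition}\label{pr:weak}
For $\kappa>0$, $h \in L^1 \cap L^2$ and $\lambda>0$, we have
$\fm[\{|\cR h|>\lambda\}] \le 2\|h\|_1/\lambda$.
\end{proposition}

\begin{proof}
Put $\beta_\ve(s):=\max\{-1,\min\{s/\ve,1\}\}$. With $\omega=\lambda/\ve$, the map
\[ u \longmapsto (\Lambda+\omega)^{-1}\big(h+\omega u-\lambda\beta_\ve(u)\big) \]
is a strict contraction of $L^2$. Its fixed point $u_\ve \in W^{1,2}$ solves
\[ \Lambda u_\ve+\mu_\ve=h, \qquad \mu_\ve:=\lambda\beta_\ve(u_\ve). \]
Since $\e^{-y\Lambda}$ is symmetric and sub-Markovian, and $\beta_\delta$ is nondecreasing
with $\beta_\delta(0)=0$, we have
$\int_M \beta_\delta(u_\ve)\Lambda u_\ve \,d\fm \ge 0$ for every $\delta>0$.
Taking $\delta=\ve$ gives $\|\mu_\ve\|_2 \le \|h\|_2$,
and letting $\delta \downarrow 0$ gives $\|\mu_\ve\|_1 \le \|h\|_1$.
In particular, $u_\ve$ is bounded in $W^{1,2}$.

Along a sequence $\ve \downarrow 0$, we have $\mu_\ve \to \mu$ weakly in $L^2$,
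and $u_\ve \to u$ weakly in $W^{1,2}$ and, by Rellich's theorem, almost everywhere.
The limits satisfy
\[ \Lambda u+\mu=h, \qquad |\mu| \le \lambda, \qquad \|\mu\|_1 \le \|h\|_1, \qquad
 |\mu|=\lambda \ \text{ a.e.\ on } \{u \ne 0\}. \]
Now $\cR h=\nabla u+\cR\mu$, and $\nabla u=0$ almost everywhere on $\{u=0\}$. Therefore
\[ \fm[\{|\cR h|>\lambda\}] \le \fm[\{u \ne 0\}]+\frac{\|\mu\|_2^2}{\lambda^2}
 \le \frac{2\|h\|_1}{\lambda}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Riesz}]
Let $\kappa>0$. We have the $L^2$-bound of $\cR$ and Propositions~\ref{pr:large} and~\ref{pr:weak}.
We apply the Marcinkiewicz theorem for $1<p \le 3/2$, and the Riesz--Thorin theorem
for $3/2 \le p \le 2$ and $2 \le p \le p_N$.
Their constants for Hilbert space valued functions do not depend on the dimension. We obtain
\begin{equation}\label{eq:R}
\|\cR h\|_p \le c\,\|h\|_p \qquad \text{for all } h \in L^2 \cap L^p,\ 1<p<\infty.
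\end{equation}
Taking $h=\Lambda f$ gives the first inequality.
For the second, let $p'=p/(p-1)$ and $h \in L^2 \cap L^{p'}$. Then
\[ \int_M h\Lambda f \,d\fm=\int_M \{ \la\nabla f,\cR h\ra+\kappa f\Lambda^{-1}h \} \,d\fm
 \le (c\,\|\nabla f\|_p+\sqrt\kappa\,\|f\|_p)\|h\|_{p'}, \]
because $c$ is symmetric in $p$ and $p'$.

Finally, the formula
\[ (\kappa-L)^{1/2}f=\frac{1}{2\sqrt\pi}\int_0^\infty (f-\e^{-\kappa t}P_tf)\,t^{-3/2} \,dt \]
implies
\begin{equation}\label{eq:mom}
\|\Lambda f-(-L)^{1/2}f\|_p \le \sqrt\kappa\,\|f\|_p, \qquad
 \|(-L)^{1/2}f\|_p^2 \le C\|f\|_p\|Lf\|_p.
\end{equation}
By the first of these, the case $\kappa=0$ follows on letting $\kappa \downarrow 0$.
\end{proof}

The threshold $N=1$ cannot be raised.
The example is a thickening of a one-dimensional model of the type studied in \cite{HS}.

\begin{example}\label{ex:N}
Let $n \ge 3$ and $1<N<n$, and fix $1<d<\min\{N,2\}$.
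On $M=\R \times \mathbb S^{n-1}$ consider
\[ g=dt^2+\e^{2A(t)}g_{\mathbb S}, \qquad \fm=w(t)\,dt \otimes \vol_{\mathbb S}, \qquad
 w(t)=(1+t^2)^{(d-1)/2}. \]
With $k:=-w'/w$, the eigenvalues of $\Ric_N$ are
\[ k'-(n-1)(A')^2+\frac{\{k+(n-1)A'\}^2}{n-N}
 \qquad \text{and} \qquad (n-2)\e^{-2A}-A''+kA'. \]
The first is a quadratic polynomial in $A'$ with positive leading coefficient.
It is at least $k'-k^2/(N-1)$, which is nonnegative outside some interval $[-t_0,t_0]$ since $d<N$.
Choose $A'$ compactly supported and large on $[-t_0,t_0]$,
and then subtract a large constant from $A$. This achieves $\Ric_N \ge 0$.

On functions of $t$ we have $Lf=(wf')'/w$. Put
$f_R(t)=\zeta(t/R)\int_0^t w^{-1}\,ds$, where $\zeta \in C_c^\infty(\R)$ equals $1$ on $[-1,1]$.
As $R \to \infty$, $\|\nabla f_R\|_p$ stays bounded away from $0$.
On the other hand $|f_R|=O(R^{2-d})$ and $|Lf_R|=O(R^{-d})$, on a support of measure $O(R^d)$.
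By \eqref{eq:mom}, $\|(-L)^{1/2}f_R\|_p=O(R^{1-d+d/p})$.
So \eqref{eq:main} fails, with any constant, for $p>d/(d-1)$.
\end{example}

\section{Gradient estimates for heat flow}\label{sc:heat}

\subsection{Estimates in Sobolev spaces}

\begin{corollary}\label{cr:heat}
Under the hypotheses of Theorem~\ref{th:Riesz}, for all $t>0$ we have
\[ \|\nabla P_tf\|_p \le c^2\|\nabla f\|_p+c\sqrt\kappa\,\|f\|_p, \qquad
 \|\nabla P_tf\|_p \le c\,\big(C_pt^{-1/2}+\sqrt\kappa\big)\|f\|_p. \]
\end{corollary}

\begin{proof}
We may assume $\kappa>0$. By \eqref{eq:R}, $\|\nabla P_tf\|_p \le c\,\|\Lambda P_tf\|_p$.
The first estimate follows from $\|\Lambda P_tf\|_p \le \|\Lambda f\|_p$ and Theorem~\ref{th:Riesz}.
The second follows from \eqref{eq:mom} and $\|LP_tf\|_p \le C_pt^{-1}\|f\|_p$.
\end{proof}

For $N<0$ there is an interval of exponents in which no constant is lost.

\begin{theorem}[Contraction]\label{th:contr}
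Assume $\Ric_N \ge K$ with $N<0$ and $K \in \R$, and let
\begin{equation}\label{eq:range}
\frac{2-N}{1-N} \le p \le 2-N.
\end{equation}
Then $\|\nabla P_tf\|_p \le \e^{-KNt/(N-2)}\|\nabla f\|_p$
for all $f \in C_c^\infty(M)$ and $t \ge 0$.
\end{theorem}

As $N \to -\infty$, the interval \eqref{eq:range} exhausts $(1,\infty)$ and the rate tends to $K$,
in agreement with the Bakry--\'Emery estimate.

\begin{proof}
The interval \eqref{eq:range} is $[1+1/\nu,1+\nu]$ and contains $2$. For $0<\ve<1$ put
\[ \phi(r):=\Big(\frac{r^2+\ve}{1+\ve r^2}\Big)^{(p-2)/2}, \qquad
 \Phi(r):=\int_0^r s\phi(s) \,ds. \]
Then $\phi$ is bounded, $\phi \le 1+r^{p-2}$, and $p_\phi$ lies between $2$ and $p$.
The last fact also gives $r^2\phi \le \max\{p,2\}\Phi$.

Let $u=P_tf$. Then $r$, $Lu$ and $|\nabla Lu|$ lie in $L^2$,
and so does $|\nabla r|$ by Lemma~\ref{lm:coer}(i).
Put $\theta:=2/(1+\nu) \in (0,1)$ and $d:=Lu-a$.
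Add $\theta$ times \eqref{eq:D1} to $1-\theta$ times \eqref{eq:D2}, with $\chi=\eta_R$.
By Lemma~\ref{lm:B}, the factor multiplying $\chi^2\phi$ in the sum is at least
\[ (1-\theta)Kr^2+(p_\phi-1)a^2+\frac{2p_\phi}{1+\nu}\,ad+\frac{d^2}{\nu}. \]
The quadratic form in $(a,d)$ is nonnegative. Indeed, this is equivalent to
$\nu p_\phi^2 \le (1+\nu)^2(p_\phi-1)$, that is, to $p_\phi \in [1+1/\nu,1+\nu]$.
The terms involving $\nabla\chi$ tend to $0$ as $R \to \infty$.
With $\lambda:=(1-\theta)K=KN/(N-2)$, we conclude that
\begin{equation}\label{eq:Phi}
\frac{d}{dt}\int_M \Phi(r) \,d\fm=\int_M \phi\,\la\nabla u,\nabla Lu\ra \,d\fm
 \le -\lambda\int_M r^2\phi \,d\fm.
\end{equation}
By Gronwall's inequality and Fatou's lemma as $\ve \downarrow 0$,
the function $F(t):=\|\nabla P_tf\|_p^p$ is locally bounded on $[0,\infty)$.
We can thus integrate \eqref{eq:Phi} in time and let $\ve \downarrow 0$ by dominated convergence.
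This gives $F(t)-F(s) \le -p\lambda\int_s^tF\,d\tau$ for all $0 \le s \le t$,
and hence $F(t) \le \e^{-p\lambda t}F(0)$.
\end{proof}

\begin{example}[Optimality of the range]\label{ex:p}
Let $N<0$, and take on $\R^n$ a smooth positive convex $V$ with $V(x)=|x|$ for $|x| \ge 1$.
Then $\Ric_N \ge 0$ and $\fm$ is finite.
Given a nonnegative $h \in C_c^\infty((1,\infty))$ with $z:=h^{p/2}$ smooth,
put $f(x)=-\int_{|x|}^\infty h\,ds$. Up to a positive factor,
\[ \int_{\R^n} |\nabla f|^{p-2}\la\nabla f,\nabla Lf\ra \,d\fm
 =\int_1^\infty \Big\{ \nu\frac{z^2}{s^2}-\frac{4(p-1)}{p^2}(z')^2 \Big\} s^{N-1} \,ds. \]
The best constant in Hardy's inequality for the weight $s^{N-1}$ is $(1+\nu)^2/4$.
So this integral is positive for a suitable $h$ whenever $\nu p^2>(1+\nu)^2(p-1)$,
that is, whenever $p \in (1,\infty)$ lies outside \eqref{eq:range}.
By the convexity of $|\cdot|^p$, we then have $\|\nabla P_tf\|_p>\|\nabla f\|_p$ for small $t>0$.
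\end{example}

\begin{example}[No Lipschitz or Wasserstein bound]\label{ex:Lip}
Given $\lambda>1$, take on $\R^n$ a smooth positive convex $V=V(x_1)$ which equals
$\e^{-\lambda x_1^2/2}$ for $x_1 \le -1$ and is affine for large $x_1$.
Then $\Ric_N \ge 0$ and $P_t1=1$.
On $\{x_1 \le -1\}$ we have $L=\Delta+\omega x_1\partial_1$ with $\omega=(n-N)\lambda$.

Fix $t>0$ and start the diffusion at $x_1=-R+z$.
With probability tending to $1$ as $R \to \infty$, it stays in $\{x_1 \le -1\}$ up to time $t$.
Its first coordinate at time $t$ is then $\e^{\omega t}(-R+z)+\xi$,
where $\xi$ is a centered Gaussian variable whose law does not depend on $R$ or $z$.
Let $\varphi(s)=\max\{-S,\min\{s,S\}\}$ and $f_R(x)=\varphi(x_1+R\e^{\omega t})$. Then
\[ \lim_{R \to \infty} P_tf_R(-R+z,0,\dots,0)=\mathbb E[\varphi(\e^{\omega t}z+\xi)]. \]
For large $S$, the right-hand side has derivative greater than $\e^{\omega t}/2$ at $z=0$.
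So $\Lip(P_tf_R) \ge \e^{\omega t}/2$ for large $R$, although $\Lip(f_R)=1$.

As $\omega$ is arbitrarily large, $\Ric_N \ge 0$ implies no bound $\Lip(P_tf) \le C_{n,N,t}\Lip(f)$.
For the same reason it implies no bound
$W_p(\mu_0P_t,\mu_1P_t) \le C_{n,N,t}W_p(\mu_0,\mu_1)$ for any $p \ge 1$,
where $W_p$ is the $L^p$-Wasserstein distance.
This shows that the route through an expansion bound, discussed in \cite[Remark~4.6]{Oh}, is closed.
\end{example}

\subsection{A Lipschitz estimate for $N \le 1$}

In Example~\ref{ex:Lip}, nearby particles separate because one lags behind the other in time.
Averaging over time removes this effect, even under the weakest bound $\Ric_1 \ge 0$.
We use the two-point maximum principle, the analytic form of coupling by reflection
(see \cite{AC}, \cite{Wa}), and move the two points at different speeds.
Recall that $M$ is \emph{stochastically complete} if $P_t1=1$.
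This holds whenever $\fm$ is finite.

\begin{theorem}[Lipschitz estimate]\label{th:Lip}
Let $M$ be stochastically complete and satisfy $\Ric_1 \ge 0$.
If $u \in C^2(M)$ and $Lu$ are bounded, then
\[ \|\nabla u\|_\infty^2 \le 2\osc(u)\,\|Lu\|_\infty, \qquad \osc(u):=\sup u-\inf u. \]
\end{theorem}

\begin{proof}
We first construct a penalization $\varrho$. If $M$ is compact, put $\varrho=0$.
Otherwise, take an exhaustion by smooth bounded domains $\Omega_j \Subset \Omega_{j+1}$.
Let $w_j$ solve $Lw_j=w_j$ in $\Omega_j$ with $w_j=1$ on $M \setminus \Omega_j$, so that $0<w_j \le 1$.
Stochastic completeness gives $w_j \to 0$ locally uniformly, and hence locally in $C^2$.
After passing to a subsequence, we may assume $\|w_j\|_{C^2(\Omega_{j-1})} \le 2^{-j}$.
Then $\varrho:=\log(1+\sum_jw_j)$ is continuous, nonnegative and proper.
Given $x \in M$, replace by the constant $1$ those $w_j$ with $x \notin \Omega_j$.
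This yields, near $x$, a $C^2$-function $\tilde\varrho \ge \varrho$ with
$\tilde\varrho(x)=\varrho(x)$ and $L\tilde\varrho \le 1$.

We may assume $\osc(u)>0$. Fix $A>\|Lu\|_\infty$ and put $B:=\sqrt{2A\osc(u)}$.
Define $\omega(s):=Bs-As^2/2$ for $0 \le s \le B/A$, and $\omega(s):=\osc(u)$ for $s \ge B/A$.
We claim that, for $0<\delta<A-\|Lu\|_\infty$,
\begin{equation}\label{eq:two}
u(y)-u(x)-\delta\varrho(x)-\delta\varrho(y)-\omega\big(d_g(x,y)\big) \le 0
 \qquad \text{for all } x,y \in M.
\end{equation}
Letting $\delta \downarrow 0$ and then $A \downarrow \|Lu\|_\infty$ proves the theorem.

If \eqref{eq:two} fails, its left-hand side attains a positive maximum at some $(x,y)$,
and necessarily $0<l:=d_g(x,y)<B/A$.
Put $u_0=u+\delta\tilde\varrho$ near $x$ and $u_1=u-\delta\tilde\varrho$ near $y$,
using the respective functions $\tilde\varrho$. Then $Lu_0(x)<A$ and $Lu_1(y)>-A$.
Let $\gamma:[0,l] \to M$ be a unit speed minimal geodesic from $x$ to $y$.
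Since $\omega$ is nondecreasing, $\gamma$ maximizes
\[ u_1(\text{end point})-u_0(\text{initial point})-\omega(\text{length}) \]
among nearby curves. The first variation gives
$\nabla u_0(x)=\omega'(l)\dot\gamma(0)$ and $\nabla u_1(y)=\omega'(l)\dot\gamma(l)$.

Write $\psi(s)=\psi(\gamma(s))$ and $V(s)=\e^{\psi(s)/(n-1)}$.
Let $e_1,\dots,e_{n-1}$ be a parallel orthonormal frame normal to $\gamma$.
We sum the second variation inequalities for the following $n$ variations:
the curves $s \mapsto \exp_{\gamma(s)}(\ve V(s)e_i(s))$,
and the restrictions of (the extension of) $\gamma$ to $[\ve V(0),\,l-\ve V(l)]$.
After inserting the values of $\nabla u_0(x)$ and $\nabla u_1(y)$, we obtain
\begin{align*}
V(l)^2Lu_1(y)-V(0)^2Lu_0(x) &\le -A\{V(0)+V(l)\}^2 \\
&\quad +\omega'(l)\int_0^l \big\{ (n-1)(V')^2-V^2\Ric(\dot\gamma)-(V^2\psi')' \big\} \,ds.
\end{align*}
By the choice of $V$, the integrand equals $-V^2\Ric_1(\dot\gamma) \le 0$.
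But the left-hand side exceeds $-A\{V(0)^2+V(l)^2\}$, a contradiction.
\end{proof}

\begin{corollary}\label{cr:Lip}
Let $M$ be stochastically complete and satisfy $\Ric_N \ge 0$ for some $N \le 1$.
\begin{enumerate}[{\rm (i)}]
\item {\rm (Liouville theorem)} Every bounded $L$-harmonic function is constant.
\item For bounded smooth $f$ and $t>0$, we have
$\|\nabla(1-tL)^{-1}f\|_\infty \le \sqrt{8/t}\,\|f\|_\infty$.
\item {\rm (Buser's inequality)} If $\fm[M]=1$, then the spectral gap $\lambda_1$ of $-L$
and the Cheeger constant $h:=\inf_E \Per(E)/\min\{\fm[E],1-\fm[E]\}$ satisfy $\lambda_1 \le 32h^2$.
\end{enumerate}
\end{corollary}

Here $\Per$ is the $L^1$-relaxation of $\|\nabla f\|_1$.
Under $\Ric_\infty \ge 0$, (i) is due to Brighton \cite{Br} and (iii) to Buser and Ledoux (see \cite{Le}).

\begin{proof}
(i) is immediate. For (ii), put $J_t:=(1-tL)^{-1}$ and note that
$\osc(J_tf) \le 2\|f\|_\infty$ and $\|LJ_tf\|_\infty \le 2\|f\|_\infty/t$.

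For (iii) we follow \cite{Le}, with $J_t$ in place of $P_t$.
For $f,k \in C_c^\infty(M)$ we have
$\int_M (f-J_tf)k \,d\fm=t\int_M \la\nabla f,\nabla J_tk\ra \,d\fm$.
So (ii) gives $\|f-J_tf\|_1 \le \sqrt{8t}\,\|\nabla f\|_1$, and hence
\[ \sqrt{8t}\,\Per(E) \ge 2\Big( \fm[E]-\int_E J_t1_E \,d\fm \Big)
 \ge 2\fm[E](1-\fm[E])\frac{t\lambda_1}{1+t\lambda_1}. \]
If $\lambda_1>0$, choose $t=1/\lambda_1$.
\end{proof}

\begin{remark}
Stochastic completeness cannot be omitted in (i).
On $\R^n$ take a smooth positive convex $V=V(x_1)$ equal to $\e^{-x_1^4}$ for $x_1 \le -1$.
Then $\Ric_N \ge 0$, and the explosion time $\tau$ of the diffusion is finite with positive probability.
The function $\mathbb E_{x_1}[\e^{-\tau}]\cos x_2$ is bounded, nonconstant and $L$-harmonic.
\end{remark}

\section{Characterizations of curvature bounds}\label{sc:char}

\subsection{Time change of heat flow}

The different speeds in the proof of Theorem~\ref{th:Lip} suggest running the diffusion itself at speed $V^2$.
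Let $M$ be closed and $N \le 1$, and put
\[ Q_t:=\exp(tV^2L), \qquad V=\e^{\psi/(n-N)}, \qquad p:=2-N, \qquad q:=\frac{p}{p-1} \in (1,\infty]. \]
Gradients and Wasserstein distances still refer to $g$.
Couplings of diffusions with variable speed are well known (see \cite{Wa}).
The point of the next theorem is that this choice of $V$ and $p$ produces exactly $\Ric_N$.

\begin{theorem}[Time change]\label{th:time}
Let $M$ be closed.
\begin{enumerate}[{\rm (i)}]
\item Let $N<1$ and $k \in C^\infty(M)$. Then $\Ric_N \ge k$ if and only if
\begin{equation}\label{eq:FK}
|\nabla Q_tf|^q \le \exp\big(tV^2(L-qk)\big)\big(|\nabla f|^q\big)
\end{equation}
for all $f \in C^\infty(M)$ and $t>0$.
\item Let $N \le 1$ and $K \in \R$. Then $\Ric_N \ge KV^{-2}$ if and only if
\[ W_p(\mu_0Q_t,\mu_1Q_t) \le \e^{-Kt}W_p(\mu_0,\mu_1) \]
for all probability measures $\mu_0,\mu_1$ and $t>0$.
\end{enumerate}
\end{theorem}

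The constant function $k=K$ in (i) gives a pointwise gradient estimate equivalent to $\Ric_N \ge K$.
Bounds of the type in (ii) are familiar from \cite{WY} and \cite{LMO}.
The values $N=1$ and $N=0$ correspond to $W_1$ and $W_2$.
As $N \to -\infty$ we have $V \to 1$, and (ii) formally becomes the $W_\infty$-characterization in \cite{vRS}.

\begin{proof}
Let $u=Q_tf$ and $S:=\la\nabla\log V,\nabla u\ra$. Then
\[ Lu=a+\trace T-(n-N)S, \qquad \Ric_\infty(\nabla u)=\Ric_N(\nabla u)-(n-N)S^2. \]
For any exponent $m>1$, on $\{r>0\}$ we therefore have
\begin{align}
\frac{(V^2L-\partial_t)r^m}{mV^2r^{m-2}}
&=\Gamma_2(u)+(m-2)|\nabla r|^2-2S\,Lu \nonumber\\
&=\Ric_N(\nabla u)+\{(m-1)a^2-2aS+\nu S^2\}+m|b|^2+\|T-S\id\|^2. \label{eq:sq}
\end{align}

(i) Take $m=q$. Since $q-1=1/\nu$, the expression in braces equals $(a-\nu S)^2/\nu$.
If $\Ric_N \ge k$, it follows that $\partial_tr^q \le V^2(L-qk)r^q$ on $\{r>0\}$.
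For $\ve>0$, the function
\[ \e^{\ve t}\exp\big(tV^2(L-qk)\big)(|\nabla f|^q+\ve) \]
is a positive strict supersolution of the same equation, and initially exceeds $r^q$.
A first contact point would lie in $\{r>0\}$ and contradict the maximum principle.
Letting $\ve \downarrow 0$ gives \eqref{eq:FK}.

Conversely, given a unit vector $e \in T_xM$, choose $f$ with $\nabla f(x)=e$
and with $a=\nu S$, $b=0$ and $T=S\id$ at $x$.
Then \eqref{eq:sq} equals $\Ric_N(e)$ at $(x,0)$.
Differentiating \eqref{eq:FK} at $t=0$ shows $\Ric_N(e) \ge k(x)$.

(ii) By Kuwada's duality \cite{Ku}, the asserted contraction is equivalent to
\[ |\nabla Q_tf|^q \le \e^{-qKt}Q_t(|\nabla f|^q) \ \ \text{if } q<\infty, \qquad
 \|\nabla Q_tf\|_\infty \le \e^{-Kt}\|\nabla f\|_\infty \ \ \text{if } q=\infty, \]
for all Lipschitz $f$. By approximation it suffices to consider smooth $f$.
For $N<1$ the claim is thus (i) with $k=KV^{-2}$.

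Let $N=1$, so $\nu=0$, and take $m=2$. At points where $r>0$ and $\nabla r=0$, \eqref{eq:sq} reads
\begin{equation}\label{eq:one}
(V^2L-\partial_t)r^2=2V^2\{\Ric_1(\nabla u)+\|T-S\id\|^2\}.
\end{equation}
If $\Ric_1 \ge KV^{-2}$, this excludes a first contact of $r^2$ with
$\e^{(\ve-2K)t}(\|\nabla f\|_\infty^2+\ve)$, and the Lipschitz estimate follows.

For the converse, take a smooth domain whose boundary passes through $x$,
with unit normal $e$ and second fundamental form $\la\nabla\log V,e\ra\id$ there.
Truncating the signed distance to this boundary gives a smooth $f$ with $|\nabla f| \le 1$ on $M$,
$|\nabla f|=1$ near $x$, and $\nabla f=e$, $T=S\id$ at $x$.
At $(x,0)$ we then have $Lr^2=0$ and $\partial_tr^2 \le -2K$.
So \eqref{eq:one} gives $V(x)^2\Ric_1(e) \ge K$.
\end{proof}

\subsection{Entropic curvature-dimension condition}

As in \cite[\S 4.3]{Oh}, assume that $\int_M \e^{-\alpha d_g(x,\cdot)^2} \,d\fm<\infty$ for all $\alpha>0$.
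The condition $\CD^e(K,N)$ means that the relative entropy $\Ent_\fm$
is $(K,N)$-convex with respect to $W_2$.
It was suspected in \cite[Remark~4.16]{Oh} that $\Ric_N \ge K$ does not imply it for $N<0$.
In fact it does not depend on $N$ at all.

\begin{theorem}\label{th:CDe}
For $N<0$ and $K \in \R$, $(M,d_g,\fm)$ satisfies $\CD^e(K,N)$ if and only if $\Ric_\infty \ge K$.
\end{theorem}

\begin{proof}
If $\Ric_\infty \ge K$, then $\Ent_\fm$ is $K$-convex (see \cite[Chapter~17]{Vi}),
and hence $(K,N)$-convex by \cite[Lemma~2.9]{Oh}.

Conversely, let $\varphi$ be a smooth function supported in a small ball,
and let $\mu$ be a probability measure with a smooth, compactly supported density.
For small $t \ge 0$, the curve $\mu_t=(\exp(t\nabla\varphi))_\sharp\mu$
is the unique minimal geodesic between any two of its points
(see \cite[Theorem~13.5 and Chapter~10]{Vi}).
Its squared speed is $\int_M |\nabla\varphi|^2 \,d\mu$.
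The function $\Ent_\fm(\mu_t)$ is smooth, and its first two derivatives at $t=0$ are
$-\int_M L\varphi \,d\mu$ and $\int_M \Gamma_2(\varphi) \,d\mu$.
The differential form of $(K,N)$-convexity (\cite[Lemma~2.1]{Oh}) therefore gives
\[ \int_M \{\Gamma_2(\varphi)-K|\nabla\varphi|^2\} \,d\mu
 \ge \frac1N\Big( \int_M L\varphi \,d\mu \Big)^2. \]
Apply this to $\mu=\ve\mu'+(1-\ve)\mu''$, with $\mu''$ supported away from the ball.
The left-hand side is proportional to $\ve$ and the right-hand side to $\ve^2$.
Hence $\int_M \{\Gamma_2(\varphi)-K|\nabla\varphi|^2\} \,d\mu' \ge 0$ for every $\mu'$,
and so $\Gamma_2(\varphi) \ge K|\nabla\varphi|^2$ everywhere.
Choosing $\varphi$ with a prescribed gradient and vanishing Hessian at a given point
yields $\Ric_\infty \ge K$.
\end{proof}

\end{document}
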